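\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{septhm}{Theorem~\ref{thm:sep}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\BDiff}{B\!\Diff}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hq}{/\!\!/}
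\newcommand{\W}{\mathbb{W}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fr}{\mathrm{fr}+}
\newcommand{\sph}{\mathrm{sph}}

\title{A short proof of the prime decomposition fibre sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an oriented $3$-manifold $M$ with irreducible prime factors $P_1,\dots,P_n$, Boyd, Bregman and Steinebrunner constructed a map $\BDiff^+(M)\to\BDiff^+(P_1\sqcup\dots\sqcup P_n)$ and identified its fibre with a homotopy colimit of homotopy quotients of framed configuration spaces. We give a short proof of their theorem. It includes a short proof of their main input, the contractibility of the poset of separating systems. The only results on $3$-manifolds that we use are those of Alexander, Kneser--Milnor, Smale and Hatcher.
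\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a compact, connected, oriented smooth $3$-manifold $M$ with no spheres in its boundary. Write
\[
M=P_1\sharp\cdots\sharp P_n\sharp(S^1\times S^2)^{\sharp g}
\qquad\text{and}\qquad
P=P_1\sqcup\dots\sqcup P_n,
\]
with each $P_i$ irreducible and different from $S^3$.

The problem of recovering the diffeomorphism group of $M$ from those of its factors was taken up by C\'esar de S\'a and Rourke \cite{CR}, Hendriks and Laudenbach \cite{HL}, and Hendriks and McCullough \cite{HM}. Hatcher suggested in an unfinished manuscript \cite{HatDraft} that the answer should take the form of a fibration of classifying spaces. Boyd, Bregman and Steinebrunner \cite{BBS} have constructed this fibration, and the purpose of the present paper is to simplify their proof.

Their theorem involves the category $\Gr_{g,n}$ of connected rank $g$ graphs $\Gamma$ with distinct marked vertices $\sigma_1,\dots,\sigma_n$, in which the other vertices have valence at least three (Definition~\ref{defn:graphs}). Let $E_\Gamma$ be the set of edges, $V^{\sph}_\Gamma$ the set of unmarked vertices, and $H_v$ the set of half-edges at $v$. Put $Q_{\sigma_i}=P_i$, and $Q_v=S^3$ for $v$ unmarked. Define
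\[
\Conf^{\fr}_\Gamma:=\prod_{v}\Conf^{\fr}_{H_v}(Q_v)
\qquad\text{and}\qquad
\SO(\Gamma):=\prod_{E_\Gamma}\SO(3)\times\prod_{V_\Gamma^{\sph}}\SO(4),
\]
where $\Conf^{\fr}_A(Q)$ is the space of $A$-tuples of distinct interior points of $Q$, each with a positive frame. The factor $\SO(3)$ of an edge acts by precomposition on the frames of both its half-edges, and the factor $\SO(4)$ of a vertex $v$ rotates $Q_v$.

\begin{mainthm}[{\cite[Theorem 5.2]{BBS}}]
If $M\not\cong S^1\times S^2$, there are a functor $\Gamma\mapsto\calH^\Gamma$ from $\Gr_{g,n}$ to spaces and a homotopy fibre sequence
\[
\hocolim_{\Gamma\in\Gr_{g,n}}\calH^\Gamma\longrightarrow\BDiff^+(M)\xrightarrow{\ \W\ }\BDiff^+(P_1\sqcup\dots\sqcup P_n),
\]
such that $\calH^\Gamma$ is homotopy equivalent to $\Conf^{\fr}_\Gamma\hq\SO(\Gamma)$ for every $\Gamma$.
\end{mainthm}

Two cases are degenerate. If $M=P_1$, the only graph is a point and we take $\W$ to be the identity. If $M=S^3$, the valence condition excludes every graph, so the statement has to be read with a single unmarked vertex as the only object of $\Gr_{0,0}$. It is then Hatcher's theorem that $\Diff^+(S^3)\simeq\SO(4)$. \emph{From now on we assume that $g+n\geq2$.}

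\subsection*{Separating systems}
Let $\Sep(M)$ be the topological poset of systems of essential, pairwise non-parallel spheres that cut $M$ into punctured irreducible manifolds. The proof in \cite{BBS} starts from the following earlier result of the same authors.

\begin{septhm}[{\cite[Theorem 3.20]{BBSfin}}]
The classifying space of $\Sep(M)$ is contractible.
\end{septhm}

We prove this too. If inessential and parallel spheres are allowed, and the topology on the set of systems is ignored, contractibility follows by surgery along an innermost disc. To return to $\Sep(M)$ we pass to the \emph{hull} of a system: we discard its inessential spheres and fill in the product regions between parallel ones. Each parallel family thereby becomes one thick sphere. The hull involves no choices and is monotone, so it transfers contractibility to a discrete poset of thick systems. This poset indexes a cover of $\Sep(M)$ by contractible open subposets.

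The surgery step is classical. It is modelled on the arguments of Hatcher \cite{Hat95} for isotopy classes of sphere systems and of Nariman \cite[Lemma 4.3]{Nar} for actual spheres. Recovering a space of submanifolds from a discrete poset of neighbourhoods is a familiar device from the work of Weiss \cite{Weiss} and Lurie \cite{Lurie}.

\subsection*{The splitting map}
A prime marking of a separating system embeds its non-spherical pieces in $P$. These markings, and the idea of obtaining $\W$ from a space on which both diffeomorphism groups act, are taken from \cite[\S4]{BBS}. A marking does not extend canonically when a sphere is forgotten. For this reason \cite{BBS} replaces the pieces by a ``maximal prime piece'' in a covering space of $M$.

That construction can be omitted. Markings do restrict when a sphere is added, so the marked systems form a poset $\calP$, and its classifying space already defines $\W$.

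\subsection*{Describing the fibre}
Each element of $\calP$ has a dual graph in $\Gr_{g,n}$, and we obtain $\calH^\Gamma$ from Quillen's comma construction \cite[\S1]{Quillen}. Functoriality is then automatic, and no auxiliary colimit formula over manifold-labelled graphs is needed. We identify $\calH^\Gamma$ by computing one double quotient in two ways. This takes the place of the comparison of moduli spaces of submanifolds of $\bbR^\infty$ in \cite[\S\S5.3--5.4]{BBS}. The computation uses the group of diffeomorphisms that rotate a bicollar of the spheres, a version of which appears in \cite[\S4.6]{BBS}. Remark~\ref{rem:comparison} checks that our $\W$ and $\calH^\Gamma$ agree with those of \cite{BBS}.

\subsection*{Outline}
Section~\ref{sec:background} states the results we quote and sets up sphere systems. Section~\ref{sec:sep} proves Theorem~\ref{thm:sep}; a reader willing to cite that theorem can skip it. Section~\ref{sec:splitting} constructs $\W$, and Section~\ref{sec:fibre} identifies its fibre. None of the proofs uses a result of \cite{BBSfin} or \cite{BBS}.

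\section{Background on homotopy colimits, sphere systems, and graphs}\label{sec:background}

\subsection{Homotopy orbits and homotopy colimits}
We work with compactly generated spaces, and use the words \emph{equivalence} and \emph{contractible} in the weak sense. We write $N_\bullet$ for the nerve of a poset or category and $B$ for its realisation. In all our simplicial spaces the degeneracies are inclusions of open and closed subsets, so a levelwise equivalence realises to an equivalence (see \cite{ERW}).

For a $G$-space $X$, the space $X\hq G=(EG\times X)/G$ is a bundle over $BG$ with fibre $X$. This construction preserves equivalences in $X$ and in $G$, and commutes with realisations and homotopy colimits. We have $X\hq G\simeq X/G$ if $X\to X/G$ is a principal bundle, and $(G\times_HY)\hq G\simeq Y\hq H$ if $G\to G/H$ has local sections.

Call $X$ a \emph{homotopy $G$-torsor} if $X\hq G$ is contractible. By the fibration $G\to EG\times X\to X\hq G$, this holds if one orbit map $G\to X$ is an equivalence, and it implies that every orbit map is an equivalence.

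We will also use the higher Seifert--van Kampen theorem.

\begin{thm}[{\cite[Theorem A.3.1]{Lurie}}]\label{thm:svk}
Let $U\mapsto X_U$ be an order-preserving map from a poset to the open subsets of a space $X$. If the subposet $\{U\mid x\in X_U\}$ has contractible classifying space for every $x\in X$, then $\hocolim_U X_U\to X$ is an equivalence.
\end{thm}

\subsection{Review of 3-manifolds}
Spaces of smooth maps carry the $C^\infty$ topology. A \emph{shell} is a manifold diffeomorphic to $S^2\times[-1,1]$.

\begin{thm}[Cerf \cite{Cerf}, Palais \cite{Palais}]\label{thm:CP}
Let $Q$ be a compact oriented $3$-manifold and $V$ a compact manifold.
\begin{enumerate}
\item The group $\Diff^+(Q)$ acts with open orbits on the space of embeddings $V\to\Int Q$ and on the space of closed surfaces in $\Int Q$, and the orbit maps have local sections. The same holds for codimension $0$ embeddings that take a fixed union of components of $\partial V$ onto $\partial Q$ and the rest of $V$ into $\Int Q$.
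\item The space of bicollars of a closed cooriented surface in $\Int Q$ is contractible.
\item For a finite set $A$, differentiation at the centres is an equivalence from the space of orientation-preserving embeddings $A\times D^3\to\Int Q$ to $\Conf^{\fr}_A(Q)$. If $Q$ is connected, $\Diff^+(Q)$ acts transitively on these embeddings.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:classical}\leavevmode
\begin{enumerate}
\item \textup{(Alexander; see \cite{HatNotes})} A smooth $2$-sphere in $S^3$ bounds a ball on each side. Hence a sphere inside a ball bounds a ball there, and a sphere inside a shell either bounds a ball there or cuts it into two shells.
\item \textup{(Kneser, Milnor \cite{Milnor}; see \cite{HatNotes})} The number $g$ is determined by $M$, and so are the oriented manifolds $P_i$, up to order.
\item \textup{(Smale \cite{Smale}, Hatcher \cite{Hat83})} The inclusions of $\SO(3)$ in $\Diff^+(S^2)$ and in $\Diff^+(D^3)$, and of $\SO(4)$ in $\Diff^+(S^3)$, are equivalences. Hence every diffeomorphism of $S^2$ extends over $D^3$, and the group of diffeomorphisms of $\bbR^3$ supported in $D^3$ is contractible.
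\end{enumerate}
\end{thm}

\subsection{Sphere systems and graphs}
A \emph{sphere system} $\Sigma$ is a finite union of disjoint $2$-spheres in $\Int M$. A sphere is \emph{essential} if it bounds no ball in $M$. The \emph{pieces} of $\Sigma$ are the components of the compact manifold obtained by cutting $M$ along $\Sigma$. For a piece $A$, let $\widehat A$ be the result of capping its boundary spheres with balls. Theorem~\ref{thm:classical}(1) gives the following.

\begin{obs}\label{obs}
If $\Sigma$ has an inessential sphere, then an innermost one bounds a ball that is a piece of $\Sigma$. Finitely many disjoint essential spheres inside a shell in $M$ cut it into shells.
\end{obs}

\begin{defn}
A sphere system is a \emph{cutting system} if $\widehat A$ is irreducible for every piece $A$. Such a piece is \emph{spherical} if $\widehat A\cong S^3$, and \emph{prime} otherwise. A \emph{separating system} is a cutting system none of whose pieces is a ball or a shell. We write $\Sep(M)$ for the poset of separating systems under inclusion, topologised as a space of submanifolds.
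\end{defn}

By Observation~\ref{obs}, a cutting system is separating exactly when its spheres are essential and no two of them bound a shell. So $\Sep(M)$ is the poset denoted $\Sep^{\nparallel}(M)$ in \cite{BBSfin,BBS}.

The \emph{dual graph} $\Gamma_\Sigma$ has a vertex for each piece, an edge for each sphere, and a half-edge for each side of a sphere. The manifold $M$ is the connected sum of the capped pieces and $b_1(\Gamma_\Sigma)$ copies of $S^1\times S^2$. For a cutting system, Theorem~\ref{thm:classical}(2) therefore shows that $b_1(\Gamma_\Sigma)=g$ and that the capped prime pieces are $P_1,\dots,P_n$. In particular, cutting systems are non-empty.

\begin{lem}\label{lem:add-delete}
Let $\Sigma$ be a cutting system.
\begin{enumerate}
\item Every sphere system $\Sigma'\supseteq\Sigma$ is a cutting system, and $\Gamma_\Sigma$ is obtained from $\Gamma_{\Sigma'}$ by collapsing disjoint trees. A spherical piece of $\Sigma$ contains no prime piece of $\Sigma'$. A prime piece $A$ contains exactly one, which is the complement in $\widehat A$ of the interiors of disjoint balls.
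\item If a sphere $S\subseteq\Sigma$ lies between two different pieces, one of them spherical, then $\Sigma\setminus S$ is a cutting system.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a piece $A$ of $\Sigma$, consider in $\widehat A$ the new spheres together with the boundaries of the caps. Each bounds a ball and so separates, which gives the claim about trees. By Alexander's theorem, any piece lying in $S^3$ or in a ball is spherical. If $\widehat A\not\cong S^3$, each of our spheres bounds only one ball, so by the same theorem these balls are nested or disjoint. Removing the interiors of the maximal ones leaves a piece of $\Sigma'$, and all the other pieces in $A$ lie in balls.

(2) Deleting $S$ replaces two capped pieces $\widehat A$ and $S^3$ by $\widehat A\sharp S^3\cong\widehat A$.
\end{proof}

\begin{defn}\label{defn:graphs}
The objects of $\Gr_{g,n}$ are the finite connected graphs with $b_1=g$ and with distinct marked vertices $\sigma_1,\dots,\sigma_n$, all other vertices having valence at least three. A morphism collapses disjoint subtrees to points and then applies an isomorphism, and it must take $\sigma_i$ to $\sigma_i$. Isomorphisms are given by bijections of vertices and half-edges, so they may reverse a loop. Homotopy colimits are taken over a small skeleton.
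\end{defn}

We write $h^\dagger$ for the half-edge opposite to $h$, and $[h]$ for the edge containing both.

\section{The poset of separating systems is contractible}\label{sec:sep}

\subsection{Surgery}
Let $\calX$ be the simplicial complex whose vertices are the cutting systems and whose simplices are the finite sets of pairwise disjoint cutting systems. The vertices are actual submanifolds, and they form a discrete set.

\begin{lem}\label{lem:surgery}
The complex $\calX$ is contractible.
\end{lem}
\begin{proof}
The prime decomposition provides a cutting system $\Theta$. Given a finite subcomplex $Y\subset\calX$, perturb $\Theta$ to be transverse to all vertices of $Y$. We show that $Y\to\calX$ is null-homotopic by induction on the total number of circles in which these vertices meet $\Theta$. If there are none, then $Y$ lies in the star of $\Theta$.

Otherwise, among all discs in $\Theta$ bounded by one of the circles, choose a disc $\Delta$ that is minimal under inclusion. Say $\partial\Delta$ lies on the sphere $S$ of the vertex $\Sigma$. By minimality, $\Delta$ meets $\Sigma$ only in $\partial\Delta$. It also misses every neighbour of $\Sigma$ in $Y$: the circles of a neighbour avoid $\partial\Delta$, so one that met $\Delta$ would bound a smaller disc.

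Push $S$ slightly off itself towards $\Delta$ and surger it along $\Delta$. This gives spheres $S_1$ and $S_2$ that, together with $S$, bound a three-holed $3$-sphere. By Lemma~\ref{lem:add-delete} we may add $S_1$ and $S_2$ to $\Sigma$, then delete $S$, and still have a cutting system. Push the remaining spheres of $\Sigma$ slightly off themselves as well, and call the result $\Sigma'$. It is disjoint from $\Sigma$ and from the neighbours of $\Sigma$ in $Y$, and it meets $\Theta$ transversely in one circle fewer than $\Sigma$ does.

Replacing $\Sigma$ by $\Sigma'$ thus defines a simplicial map $Y\to\calX$ that is contiguous, and hence homotopic, to the inclusion. The induction hypothesis applies to its image.
\end{proof}

\subsection{Hulls}
A \emph{thick system} is the image $U\subset\Int M$ of a bicollar $\Sigma\times[-1,1]$ of a separating system. Let $\calU$ be the discrete poset of thick systems, with $U<U'$ if $U\subset\Int U'$. Fix a Riemannian metric on $M$.

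\begin{defn}
For a cutting system $\Sigma$, let $\hull(\Sigma)$ be the union of its essential spheres and of all shells in $M$ bounded by two of its essential spheres.
\end{defn}

Clearly $\Sigma\subseteq\Sigma'$ implies $\hull(\Sigma)\subseteq\hull(\Sigma')$. The next lemma is the reason for excluding $S^1\times S^2$.

\begin{lem}\label{lem:hull}
For all small $r>0$, the closed $r$-neighbourhood of $\hull(\Sigma)$ is a thick system.
\end{lem}
\begin{proof}
By Observation~\ref{obs} and Lemma~\ref{lem:add-delete}(2), we can delete the inessential spheres one at a time. This does not change the hull, and afterwards no piece is a ball. By Observation~\ref{obs} again, the hull is now the union of $\Sigma$ and those pieces that are shells. These shells are joined end to end in chains. A chain cannot close up, since $M$ would then be an orientable $S^2$-bundle over $S^1$, that is, $S^1\times S^2$.

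So the hull is a disjoint union of spheres and shells, and a small closed neighbourhood of it is a disjoint union of shells. Their middle spheres form a system whose pieces are diffeomorphic to the pieces of $\Sigma$ other than shells. This is a separating system.
\end{proof}

\begin{prop}\label{prop:thick}
The space $B\calU$ is contractible.
\end{prop}
\begin{proof}
It is non-empty by Lemma~\ref{lem:hull}. We show that the inclusion of any finite subposet $F\subset\calU$ is null-homotopic. The boundary of a thick system is a cutting system, and $U<U'$ implies $\partial U\cap\partial U'=\emptyset$. So $U\mapsto\partial U$ is a simplicial map $\partial\colon BF\to\calX$. By Lemma~\ref{lem:surgery}, it is null-homotopic within some finite subcomplex $Y\subset\calX$.

For a simplex $\tau=\{\Sigma_1,\dots,\Sigma_m\}$ of $Y$ with $m$ vertices, let $\lambda(\tau)$ be the closed $m\varepsilon$-neighbourhood of $\hull(\Sigma_1\cup\dots\cup\Sigma_m)$. As $Y$ is finite, we can choose $\varepsilon>0$ so that every $\lambda(\tau)$ is a thick system. If $\tau\subsetneq\tau'$ then $\lambda(\tau)<\lambda(\tau')$, so $\lambda$ maps the barycentric subdivision of $Y$ to $B\calU$.

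For a non-empty chain $c$ in $F$, each component of $\max c$ is a shell bounded by two essential spheres of $\partial(\max c)$. Hence $\max c<\lambda(\partial c)$. On the barycentric subdivision of $BF$, the map $\max$ is therefore homotopic to the null-homotopic map $\lambda\circ\partial$. But $\max$ is also homotopic to the inclusion $BF\to B\calU$.
\end{proof}

\subsection{An open cover}

\begin{thm}\label{thm:sep}
The space $B\Sep(M)$ is contractible.
\end{thm}
\begin{proof}
For $U\in\calU$, let $\Sep_U\subseteq\Sep(M)$ be the open subposet of systems contained in $\Int U$. A chain $\Sigma_0\subseteq\dots\subseteq\Sigma_k$ lies in $N_k\Sep_U$ exactly when $\Sigma_k\subset\Int U$. Since $\Sigma_k$ has arbitrarily thin bicollars, the poset of such $U$ is non-empty and directed downwards, and hence contractible. Applying Theorem~\ref{thm:svk} for each $k$ and realising gives
\[
\hocolim_{U\in\calU}B\Sep_U\simeq B\Sep(M).
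\]
By Proposition~\ref{prop:thick}, it remains to show that each $B\Sep_U$ is contractible.

Call a sphere inside a shell a \emph{core} if it cuts the shell into two shells. The space of cores is contractible. Indeed, identify the interior of the shell with $\bbR^3\setminus0$. The space of orientation-preserving embeddings $(D^3,0)\to(\bbR^3,0)$ then fibres over the space of cores, with fibre $\Diff^+(D^3,0)$. The inclusion of $\SO(3)$ in the total space is an equivalence by rescaling. Its inclusion in the fibre is an equivalence by Theorem~\ref{thm:classical}(3), because $\Diff^+(D^3)/\Diff^+(D^3,0)$ is an open ball.

By Observation~\ref{obs}, a system in $\Sep_U$ consists of cores of components of $U$. It has at most one in each component, since two consecutive ones would bound a piece that is a shell. So it is given by a subset $I\subseteq\pi_0U$ and a core of each shell in $I$. As spaces of cores are connected, whether such a union of cores is a separating system depends only on $I$. As they are contractible, the map from $\Sep_U$ to the finite poset of subsets $I$ that occur is a levelwise equivalence on nerves. That poset has the greatest element $\pi_0U$, so it is contractible.
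\end{proof}

\section{The splitting map}\label{sec:splitting}

From here on we abbreviate $G=\Diff^+(M)$ and $J=\Diff^+(P)$.

\subsection{Prime markings}

\begin{defn}
For $\Sigma\in\Sep(M)$, let $M_\Sigma$ be the disjoint union of its prime pieces. A \emph{prime marking} of $\Sigma$ is an orientation-preserving embedding $\iota\colon M_\Sigma\to P$ whose image is the complement of the interiors of finitely many disjoint balls in $\Int P$. Let $T(\Sigma)$ be the space of prime markings; it is a point if $n=0$.
\end{defn}

\begin{lem}\label{lem:torsor}
The action of $J$ on $T(\Sigma)$ is transitive and makes it a homotopy $J$-torsor.
\end{lem}
\begin{proof}
A marking exists because the capped prime pieces are the $P_i$. The action is transitive because diffeomorphisms of $S^2$ extend over $D^3$. By Theorem~\ref{thm:CP}(1), an orbit map $J\to T(\Sigma)$ is a fibre bundle. Its fibre is the group of diffeomorphisms supported in the complementary balls, which is contractible by Theorem~\ref{thm:classical}(3).
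\end{proof}

\subsection{The poset of marked systems}
If $\Sigma\subseteq\Sigma'$, then by Lemma~\ref{lem:add-delete}(1) we have $M_{\Sigma'}\subseteq M_\Sigma$, and a prime marking of $\Sigma$ restricts to one of $\Sigma'$.

\begin{defn}
Let $\calP$ be the poset of pairs $(\Sigma,\iota)$ with $\Sigma\in\Sep(M)$ and $\iota\in T(\Sigma)$, where $(\Sigma,\iota)\leq(\Sigma',\iota')$ if $\Sigma\subseteq\Sigma'$ and $\iota'$ is the restriction of $\iota$. The group $G\times J$ acts by
$(\varphi,\psi)\cdot(\Sigma,\iota)=(\varphi(\Sigma),\psi\iota\varphi^{-1})$.
\end{defn}

A point of $N_k\calP$ is a chain $x=(\Sigma_0\subseteq\dots\subseteq\Sigma_k)$ together with a marking of $\Sigma_0$. By Theorem~\ref{thm:CP}(1), the orbit $G\cdot x$ is open in $N_k\Sep(M)$, and $G\to G\cdot x$ is a principal bundle for the stabiliser $G_x$. We topologise the part of $N_k\calP$ over this orbit as $G\times_{G_x}T(\Sigma_0)$. Then
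\begin{equation}\label{eq:bundle}
N_k\calP\longrightarrow N_k\Sep(M)
\end{equation}
is a bundle of $J$-spaces, with fibre $T(\Sigma_0)$ over $x$. The simplicial operators are continuous, since they are $G$-equivariant and are given on fibres by identity or restriction maps.

\begin{prop}\label{prop:W}
The space $B\calP$ is a homotopy $J$-torsor, and there is a homotopy fibre sequence
\[
B\calP\hq G\longrightarrow BG\xrightarrow{\ \W\ }BJ.
\]
\end{prop}
\begin{proof}
By \eqref{eq:bundle} and Lemma~\ref{lem:torsor}, the map $N_k\calP\hq J\to N_k\Sep(M)$ is a bundle with contractible fibres. So $B\calP\hq J\simeq B\Sep(M)$, which is contractible by Theorem~\ref{thm:sep}. Now consider the two projections
\[
BG\longleftarrow B\calP\hq(G\times J)\longrightarrow BJ.
\]
The left one has fibre $B\calP\hq J$, so it is an equivalence, and we define $\W$ by inverting it. The right one has fibre $B\calP\hq G$.
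\end{proof}

\begin{rem}
The map $\W$ is given by cutting and capping, in the following sense. Suppose that $K\leq G$ preserves $\Sigma$, and that a continuous homomorphism $\rho\colon K\to J$ extends its action over the caps, meaning that $\rho(k)\iota=\iota k$ for a fixed marking $\iota$. Then the graph of $\rho$ fixes the point $(\Sigma,\iota)$ of $B\calP$, so the restriction of $\W$ to $BK$ is homotopic to $B\rho$.
\end{rem}

\section{Describing the fibre of the splitting map}\label{sec:fibre}

An element $(\Sigma,\iota)\in\calP$ determines an object $\Gamma(\Sigma,\iota)$ of $\Gr_{g,n}$: take $\Gamma_\Sigma$, and let $\sigma_i$ be the piece that $\iota$ sends into $P_i$. By Lemma~\ref{lem:add-delete}(1), a relation $(\Sigma,\iota)\leq(\Sigma',\iota')$ gives a collapse morphism $\Gamma(\Sigma',\iota')\to\Gamma(\Sigma,\iota)$.

\begin{defn}
For $\Gamma\in\Gr_{g,n}$, let $\calP_\Gamma$ be the poset of triples $(\Sigma,\iota,f)$ with $(\Sigma,\iota)\in\calP$ and $f\colon\Gamma(\Sigma,\iota)\to\Gamma$ a morphism. Here $(\Sigma,\iota,f)\leq(\Sigma',\iota',f')$ if $(\Sigma,\iota)\leq(\Sigma',\iota')$ and $f'$ is the collapse followed by $f$. Set
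\[
\calH^\Gamma:=B\calP_\Gamma\hq G.
\]
Postcomposition makes this a functor of $\Gamma$.
\end{defn}

The topology is as follows. A point of $N_k\calP_\Gamma$ is a point of $N_k\calP$ together with a morphism $\Gamma(\Sigma_0,\iota)\to\Gamma$. Over a small open set $V\subseteq N_k\calP$, a local trivialisation of \eqref{eq:bundle} identifies all the graphs $\Gamma(\Sigma_0,\iota)$ with a single graph $\Lambda$. We topologise the part of $N_k\calP_\Gamma$ over $V$ as $V\times\Hom(\Lambda,\Gamma)$.

\begin{prop}\label{prop:conf}
For every $\Gamma\in\Gr_{g,n}$ we have $\calH^\Gamma\simeq\Conf^{\fr}_\Gamma\hq\SO(\Gamma)$.
\end{prop}

Before proving this, we deduce the main theorem.

\begin{thm}\label{thm:main}
If $M\not\cong S^1\times S^2$, there is a homotopy fibre sequence
\[
\hocolim_{\Gamma\in\Gr_{g,n}}\calH^\Gamma\longrightarrow\BDiff^+(M)\xrightarrow{\ \W\ }\BDiff^+(P_1\sqcup\dots\sqcup P_n)
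\]
in which $\calH^\Gamma\simeq\Conf^{\fr}_\Gamma\hq\SO(\Gamma)$ for every $\Gamma$.
\end{thm}
\begin{proof}
The cases $M=P_1$ and $M=S^3$ were settled in the introduction. The local description $V\times\Hom(\Lambda,\Gamma)$ is natural in $\Gamma$, so $\hocolim_\Gamma N_k\calP_\Gamma\to N_k\calP$ is a bundle with fibres
\[
\hocolim_\Gamma\Hom(\Lambda,\Gamma)=B(\Lambda\downarrow\Gr_{g,n}).
\]
These are contractible, as the comma category has an initial object. Realising and taking homotopy $G$-orbits gives $\hocolim_\Gamma\calH^\Gamma\simeq B\calP\hq G$. Now apply Propositions~\ref{prop:W} and~\ref{prop:conf}.
\end{proof}

The space $\Conf^{\fr}_\Gamma\hq\SO(\Gamma)$ has the homotopy type of a CW complex. So replacing $\calH^\Gamma$ by the realisation of its singular complex turns the weak equivalences of Proposition~\ref{prop:conf} into homotopy equivalences.

\subsection{Gluing along discs}
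Fix $\Gamma$, and recall that $Q_{\sigma_i}=P_i$ and $Q_v=S^3$ for $v$ unmarked. Let $C$ be the space of families $d=(d_h)$ of disjoint orientation-preserving embeddings $d_h\colon D^3\to\Int Q_v$, one for each vertex $v$ and each $h\in H_v$. Put
\[
J':=\prod_{i=1}^n\Diff^+(P_i),\qquad
R:=\prod_{V_\Gamma^{\sph}}\Diff^+(S^3)\times\prod_{E_\Gamma}\SO(3),\qquad
L:=J'\times R.
\]
Write an element of $L$ as $(\psi,\gamma)$, with $\psi\in\prod_v\Diff^+(Q_v)$ and $\gamma\in\prod_{E_\Gamma}\SO(3)$. It acts on $C$ by $d_h\mapsto\psi\, d_h\,\gamma_{[h]}^{-1}$. By Theorem~\ref{thm:CP}, this action is transitive and its orbit maps are principal bundles.

For $d\in C$, form a manifold $M(d)$ from $\coprod_vQ_v$ by removing the open balls $d_h(\{|x|<\frac12\})$ and identifying $d_h(u/2)$ with $d_{h^\dagger}(-u/2)$ for $u\in S^2$. Give it the smooth structure for which the maps
\[
c_h\colon S^2\times[-1,1]\to M(d),\qquad
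c_h(u,t)=\begin{cases}
d_h\bigl((1+t)u/2\bigr)&t\geq0,\\
d_{h^\dagger}\bigl(-(1-t)u/2\bigr)&t\leq0,
\end{cases}
\]
are bicollars. The antipodal map reverses the orientation of $S^2$, so $M(d)$ is oriented. It is the connected sum of the $Q_v$ and $g$ copies of $S^1\times S^2$, and hence is diffeomorphic to $M$.

Fix $d$ and an oriented identification $M=M(d)$. The gluing spheres form a separating system $\Sigma$ with $\Gamma_\Sigma=\Gamma$, and the inclusion $M_\Sigma\subseteq P$ is a prime marking $\iota_0$. Let $K\leq L$ be the stabiliser of $d$, and let $G'\leq G$ be the group of diffeomorphisms that preserve each sphere of $\Sigma$ and each of its sides. Finally, define a \emph{$\Gamma$-system} to be a separating system with an isomorphism from its dual graph to $\Gamma$, such that the capped piece at each vertex $v$ is oriented diffeomorphic to $Q_v$.

\begin{lem}\label{lem:gluing}\leavevmode
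\begin{enumerate}
\item The group $G$ acts transitively on $\Gamma$-systems, and the stabiliser of $\Sigma$ is $G'$.
\item Gluing defines a homomorphism $K\to G'$, which is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given a $\Gamma$-system, choose parametrised bicollars of its spheres, cap the pieces, and identify the results with the $Q_v$. This presents $M$, with that $\Gamma$-system, as $M(d')$ for some $d'\in C$. By Theorem~\ref{thm:CP}(3) we have $d'=\psi d$ for some $\psi\in\prod_v\Diff^+(Q_v)$, and $\psi$ induces the required diffeomorphism $M(d)\to M(d')$. The stabiliser consists of the diffeomorphisms that preserve $\Sigma$ and fix every half-edge, so it is $G'$.

(2) A pair $(\psi,\gamma)$ lies in $K$ when $\psi d_h=d_h\gamma_{[h]}$ for all $h$. Since rotations commute with $u\mapsto-u$, it then induces a diffeomorphism $\varphi$ of $M$ with $\varphi c_h(u,t)=c_h(\gamma_{[h]}u,t)$. Conversely, any $\varphi\in G$ of this form extends over the caps by the rotations $\gamma_{[h]}$. So $K$ is identified with the subgroup of $G'$ that acts on each bicollar by a rotation.

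By Theorem~\ref{thm:CP}(1), restriction to $\Sigma$ gives compatible fibrations
\[
K\to\prod_{E_\Gamma}\SO(3)\qquad\text{and}\qquad G'\to\prod_{E_\Gamma}\Diff^+(S^2).
\]
The map of bases is an equivalence by Smale's theorem. The fibre of the second fibration acts on the contractible space of bicollars of $\Sigma$, transitively because the orbits are open, and the stabiliser is the fibre of the first. So the map of fibres is an equivalence too.
\end{proof}

\subsection{The configuration space description}

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
Let $(\Sigma',\iota,f)\in\calP_\Gamma$. Each tree collapsed by $f$ has at most one marked vertex, so by Lemma~\ref{lem:add-delete}(2) the spheres that $f$ does not collapse form a $\Gamma$-system. Comparable triples give the same $\Gamma$-system. By Lemma~\ref{lem:gluing}(1) we obtain $G$-maps $N_k\calP_\Gamma\to G/G'$, which are continuous because they are locally constant on the fibres over $N_k\Sep(M)$. As $G\to G/G'$ has local sections,
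\[
B\calP_\Gamma=G\times_{G'}B\calP'\qquad\text{and hence}\qquad\calH^\Gamma\simeq B\calP'\hq G',
\]
where $\calP'\subseteq\calP_\Gamma$ consists of the triples whose $\Gamma$-system is our chosen $\Sigma$.

For such a triple, $\Sigma'$ contains $\Sigma$ and $f$ is the collapse $\Gamma_{\Sigma'}\to\Gamma_\Sigma=\Gamma$. The only condition on $\iota$ is that it sends each prime piece into the same $P_i$ as $\iota_0$ does. Since $J'$ is the open and closed subgroup of $J$ that preserves each $P_i$, Lemma~\ref{lem:torsor} shows that these markings form a homotopy $J'$-torsor. As in the proof of Proposition~\ref{prop:W}, it follows that
\[
B\calP'\hq J'\simeq B\{\Sigma'\in\Sep(M)\mid\Sigma'\supseteq\Sigma\}.
\]
The poset on the right has a least element. So $B\calP'$ is a homotopy $J'$-torsor, and the orbit map
\[
J'\longrightarrow B\calP',\qquad\psi\longmapsto(\Sigma,\psi\iota_0,\mathrm{id}),
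\]
is an equivalence. For $k\in K$ with projection $k_P\in J'$ we have $\iota_0k=k_P\iota_0$. The orbit map is therefore $K$-equivariant if $k$ acts on $J'$ by $\psi\mapsto\psi k_P^{-1}$. With Lemma~\ref{lem:gluing}(2), this gives $\calH^\Gamma\simeq J'\hq K$.

Now let $R\times K$ act on $L$ by $(r,k)\cdot l=rlk^{-1}$. Each factor acts principally, with quotients $R\backslash L=J'$ and $L/K=C$. Hence
\[
\calH^\Gamma\simeq J'\hq K\simeq L\hq(R\times K)\simeq C\hq R.
\]
The inclusion $\SO(\Gamma)\to R$ is an equivalence by Theorem~\ref{thm:classical}(3). Differentiation at the centres is an $\SO(\Gamma)$-equivariant equivalence $C\to\Conf^{\fr}_\Gamma$ by Theorem~\ref{thm:CP}(3). So $C\hq R\simeq\Conf^{\fr}_\Gamma\hq\SO(\Gamma)$.
\end{proof}

\begin{rem}\label{rem:comparison}
We finish by comparing with the constructions of \cite[\S4]{BBS}; nothing above depends on this. There one has a functor $F(\Gamma)=\Sep^\Gamma_\sigma(M;P_1,\dots,P_n)$, whose points are $\Gamma$-systems with a compatible embedding of the maximal prime piece in $P$. The terms of the homotopy colimit are the spaces $F(\Gamma)\hq G$, and the splitting map comes from the $G\times J$-space $\hocolim F$ by the zig-zag of Proposition~\ref{prop:W}.

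A simplex of $\hocolim F$ determines a chain of separating systems, and its embedding restricts to a prime marking of the smallest one. This defines a $G\times J$-map $\hocolim F\to B\calP$, so the two splitting maps are homotopic. The same rule gives natural $G$-maps
\[
F(\Gamma)\longleftarrow\hocolim_{\Lambda\to\Gamma}F(\Lambda)\longrightarrow B\calP_\Gamma.
\]
The left map is an equivalence because the indexing category has a terminal object. On the copy of $F(\Gamma)$ at that object, the right map restricts over each $\Gamma$-system to a map of homotopy $J'$-torsors, so it is an equivalence as well. Thus $\calH^\Gamma$ is naturally equivalent to the functor $\calH^\Gamma_\sigma(P_1,\dots,P_n)$ of \cite{BBS}.
\end{rem}

\end{document}
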